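# The R-matrices of the minimal representations of $U_q[gl(m|n)^{(2)}]$: closed formula, Jordan form and irreducibility

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n$ be even and let $q$ not be a root of unity. The minimal representations $S_a$ of $U_q[gl(m|n)^{(2)}]$ are the $q$-antisymmetric powers of the vector representation.

**Previous results.** Gould and Zhang [1] found the $U_q[osp(m|n)]$-invariant R-matrix on $S_a\otimes S_b$ for $m\le n$, $n>2$. They express it through projectors, which are not computed. In their range the tensor product is completely reducible, except for one indecomposable summand when $m=n$ and $a=b$. Explicit matrices for all $m$ and all even $n$ are known when $a=b=1$ [2, 3].

More is known in neighbouring settings.

- For non-super twisted algebras, spectral decompositions are in [4], denominators in [5], and an irreducibility criterion in [6]. Fundamental modules of untwisted $gl(m|n)$ are treated in [7].
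- Kwon, Lee and Okado [8] treat oscillator modules of orthosymplectic quantum affine superalgebras. Their categories are semisimple over the finite-type subalgebra.
- Closed formulas for fused R-matrices are known for the Hecke algebra [9] and in the rational $O(d)$ case [10]. Symmetric fusion of Birman–Murakami–Wenzl (BMW) R-matrices is also considered in [11], in connection with Temperley–Lieb models.

**New results.** We remove both restrictions $m\le n$ and $n>2$. For all $m\ge0$, all even $n\ge2$ and all $a,b$ we obtain:

1. A closed formula for the R-matrix, with product coefficients and no spectral projectors (Theorem 1). It holds in the two-parameter BMW setting.
2. The complete Jordan form (Theorem 2). Nilpotent parts occur exactly when $|a-b|\le m-n\le a+b-2$. The exceptional case of [1] is the corner $m-n=a-b=0$ of this region.
3. All poles, and a necessary and sufficient condition for the irreducibility of any tensor product of minimal representations (Theorem 3).

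To my knowledge, Theorem 2 is new outside the range of [1] and the vector case, and Theorems 1 and 3 are new even within that range. Irreducibility refers to the RTT form of the algebra.

## 2. Definitions and statements

Put $\kappa=q-q^{-1}$, $[a]=(q^a-q^{-a})/\kappa$, and
$$\{w\}=w+w^{-1},\qquad \langle w\rangle_z=\frac{1-zw}{z-w},\qquad (w)_j=\prod_{i=0}^{j-1}(1-wq^{2i}).$$
We write $(w,w',\dots)_j=(w)_j(w')_j\cdots$. Note that $\langle w\rangle_z\langle w^{-1}\rangle_z=1$. Products $\prod_{i<s}$ start at $i=0$.

### 2.1 Standard facts

The *Kauffman category* is the linear category of framed unoriented tangles, with generating object $V$, crossing $\sigma$, cap $\cap$, cup $\cup$ and $e=\cup\cap$, modulo
$$\sigma-\sigma^{-1}=\kappa(1-e),\quad \cap\sigma=\nu\cap,\quad \sigma\cup=\nu\cup,\quad \cap\cup=\omega:=1+\frac{\nu^{-1}-\nu}{\kappa}.$$
Its morphism modules are free over the ground ring [12]. A subscript $i$ refers to strands $i,i+1$. The category has a left–right flip and a contravariant top–bottom flip $*$, both fixing $\sigma$.

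Put $\xi=q\nu$ and
$$\check R(z)=\frac{1}{qz-q^{-1}}\Big((z-1)\sigma+\kappa+\frac{\kappa\xi(z-1)}{\xi-z}\,e\Big).$$
By [13],
$$\check R_1(z)\check R_2(zw)\check R_1(w)=\check R_2(w)\check R_1(zw)\check R_2(z),\qquad \check R(z)\check R(z^{-1})=1.$$
Directly from the relations,
$$\cap\check R(z)=\langle q^{-2}\rangle_z\langle\xi\rangle_z\,\cap,\qquad \sigma\check R(q^2)=q\check R(q^2).\tag{1}$$

Let $N=m-n$. The vector representation $V=\mathbb C^{m|n}$ of $U_q[osp(m|n)]$ represents this category by even module maps, with
$$\xi=-q^{N}.$$
Here $\sigma$ is minus the inverse of the usual braiding. See [14], and [3, 15] for explicit matrices, including the case $m=n$. These matrices have the following properties.

- **(V1)** $V$ has a basis of vectors of distinct weights: $\pm\delta_\mu$ for the odd vectors, and $\pm\epsilon_i$ (and $0$ if $m$ is odd) for the even ones.
- **(V2)** For basis vectors $v,v'$, the coefficient of $v'\otimes v$ in $\sigma(v\otimes v')$ is nonzero. If $v$ is odd, then $\sigma(v\otimes v)=q\,v\otimes v$.
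- **(V3)** The entries are Laurent polynomials in $q^{1/2}$. At $q^{1/2}=1$, the map $-\sigma$ is the graded flip.

In this representation $\check R(z)$ is the vector R-matrix of $U_q[gl(m|n)^{(2)}]$ [3, §3].

### 2.2 Fusion

Label strands by spectral parameters, and attach $\check R(u/v)$ to a crossing with inputs labelled $u,v$. Write $\check R(\mathbf u|\mathbf v)$ for the crossing of two blocks of strands. Let $u^\uparrow_a=(uq^{1-a},uq^{3-a},\dots,uq^{a-1})$, and let $u_a^\downarrow$ be the reversed sequence. Let $p_a$ be the product of crossings that reverses $u_a^\downarrow$ (cf. [13, 16]).

Call a morphism $Z$ *symmetric at $i$* if $\sigma_iZ=qZ$ and $\cap_iZ=0$. Then $\check R_i(z)Z=Z$. By the Yang–Baxter equation, $p_a$ can be written with any $\check R_i(q^2)$ at either end. So by (1), $p_a$ and $p_a^*$ are symmetric at every $i$. Hence $p_a$ is an idempotent fixed by both flips, and
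$$p_{a+1}=\check R_1(q^2)\cdots\check R_a(q^{2a})(p_a\otimes1)=(p_a\otimes 1)\check R_a(q^{2a})(p_a\otimes 1).\tag{2}$$

Let $S_a$ be the image of $p_a$. For $V=\mathbb C^{m|n}$ this is the module $V(\lambda_a)$ of [1]. Let $M_{a,b}=S_a\otimes S_b$, with identity $P=p_a\otimes p_b$. We set $M_{a,b}=0$ if an index is negative. Define
$$\check R_{a,b}(u/v)=\check R(u_a^\uparrow|v_b^\uparrow)P=(1\otimes p_a)\check R(u_a^\downarrow|v_b^\uparrow)(1\otimes p_b)=(p_b\otimes p_a)\check R(u_a^\downarrow|v_b^\downarrow).\tag{3}$$
The three expressions agree by the Yang–Baxter equation. Both flips send $\check R_{a,b}(z)$ to $\check R_{b,a}(z)$.

The maps $\check R_{a,b}(z):M_{a,b}\to M_{b,a}$ inherit the Yang–Baxter equation, unitarity and Jimbo's intertwining equations from $\check R(z)$. They are the R-matrices to be computed.

### 2.3 The closed formula

Put $h(w)=q(1-w^{-1})(1-q^{-2}w/\xi)$ and $h_a=h(q^{2a})$. Define four *ladder operators* on $M_{a,b}$:
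$$E=h_b(p_{a+1}\otimes1)P,\qquad F=h_a(1\otimes p_{b+1})P,$$
$$X=h_ah_b\cap_aP,\qquad Y=(p_{a+1}\otimes p_{b+1})\cup_{a+1}P.$$
They change $(a,b)$ by $(1,-1)$, $(-1,1)$, $(-1,-1)$ and $(1,1)$ respectively. Throughout,
$$d=a-b,\quad k=a+b,\quad x=q^{d+1},\quad y=\xi q^{1-k},\quad t_i=\{xq^{2i}\},\quad t'_j=\{yq^{2j}\}.$$
For $a\ge b$, let $J=(1^{\otimes b}\otimes p_a)(p_a\otimes1^{\otimes b}):M_{a,b}\to M_{b,a}$. It is a nonzero multiple of $F^d$, and is the identity if $a=b$.

**Theorem 1.** *Suppose $q$ is not a root of unity and $\xi\notin\{1,q^2,q^4,\dots\}$. For $a\ge b$,*
$$\check R_{a,b}(z)=JK(z),\qquad \check R_{b,a}(z)=K(z)J^*,$$
*where*
$$K(z)=\rho(z)\sum_{\substack{s,l\ge0\\ s+l\le b}}c_{s,l}\,\xi^{s+l}\,Y^lF^sE^sX^l,\qquad \rho(z)=\Big(\frac z{q^d}\Big)^b\frac{(qx/z,\;x^2)_b}{(qxz,\;q^2)_b},$$
$$c_{s,l}=\frac{xq^{2s}-yq^{2l}}{x-y}\cdot\frac{(q^d/z)_{s+l}}{(xy)_{s+l}}\cdot\frac{(xq^s)^{2s}\,(yq^l)^{2l}}{(q^2,\,q^2x/y,\,qx/z,\,x^2)_s\;(q^2,\,q^2y/x,\,qy/z,\,xy)_l}.$$

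The condition on $\xi$ always holds for $\xi=-q^{m-n}$. Replacing $\sigma$ by $-\sigma^{-1}$ gives $\xi=q^{2-N}$. So the same formula gives the untwisted $U_q[osp(m|n)^{(1)}]$ R-matrices on traceless symmetric powers when $N\notin\{2,0,-2,\dots\}$.

### 2.4 The Jordan form

For $s+l\le b\le a$ put
$$r_{s,l}(z)=\prod_{i=1}^{b-s}\langle q^{2i-2-k}\rangle_z\prod_{j=1}^{l}\langle \xi q^{2j-k}\rangle_z .$$
For $w\in\{x,y\}$ put
$$\varphi_w(t)=\sum_{j=0}^b\frac{(q^d/z)_j\,(wq^{j+1})^j}{(q^2,\;qw/z,\;xw)_j}\prod_{i<j}\big(\{wq^{2i}\}-t\big).$$
Define integers by $\sum_i D_it^i=(1+t)^m/(1-t)^n$, with $D_i=0$ for $i<0$, and
$$\Delta(i,j)=D_iD_j-D_{i+1}D_{j-1},$$
$$W_{s,l}=\Delta(a+s-l,\,b-s-l)-\Delta(a+s-l-1,\,b-s-l-1).$$
Call $(s,l)$ and $(s,l')$ *linked* if $0\le l<l'\le b-s$ and $l+l'=k-N-1$.

**Theorem 2.** *Let $V=\mathbb C^{m|n}$ with $m\ge0$ and $n\ge2$ even, and let $a\ge b$.*

*(a) $J$ and $J^*$ are invertible. There are commuting $U_q[osp(m|n)]$-endomorphisms $C,C'$ of $M_{a,b}$, independent of $z$, with minimal polynomials $\prod_{s=0}^b(t-t_s)$ and $\prod_{l=0}^b(t-t'_l)$, such that*
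$$K(z)=\rho(z)\,\varphi_x(C)\,\varphi_y(C').$$

*(b) $M_{a,b}$ is the direct sum of the following joint generalized eigenspaces, some of which may be zero.*

- *For each unlinked $(s,l)$ there is one of dimension $W_{s,l}$, on which $K(z)=r_{s,l}(z)/r_{s,l}(q^d)$.*
- *For each linked pair $(s,l),(s,l')$ there is one of dimension $W_{s,l}+W_{s,l'}$. On it, $\mathcal N=C'-t'_l$ has square zero and rank $W_{s,l'}$. With $g=l'-l$,*
$$K(z)=\frac{r_{s,l}(z)}{r_{s,l}(q^d)}\Big(1-\frac{H_g(z)-H_g(q^d)}{2(q^g-q^{-g})}\,\mathcal N\Big),\qquad H_g(z)=\sum_{j=1}^{g}\frac{z-q^{2j-g-1}}{z+q^{2j-g-1}}.$$

*(c) For generic $z$, $K(z)$ fails to be diagonalizable if and only if $a-b\le m-n\le a+b-2$.*

For example, take $(m|n)=(3|2)$ and $(a,b)=(2,1)$. The blocks have dimensions $20$ and $40$, and the second contains five Jordan cells of size two.

For $m\le n$ we recover the eigenvalues of [1], with one correction. The factor printed as $\langle i-a-b-1\rangle_-$ in the arXiv version should be $\langle 2i-a-b-2\rangle_-$. The coefficient $(1-z)/(1+z)$ found there is the case $g=1$, $d=0$.

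### 2.5 Poles and irreducibility

In the RTT form of $U_q[gl(m|n)^{(2)}]$, the action on a module $M$ is generated by the matrix entries of an operator $L_M(z):V\otimes M\to M\otimes V$. Submodules are the subspaces $M'$ with $L_M(z)(V\otimes M')\subset M'\otimes V$ identically in $z$. Tensor products are given by $L_{M\otimes M'}=(1\otimes L_{M'})(L_M\otimes1)$.

Let $S_a(u)$ be $S_a$ with $L(z)=\check R_{1,a}(z/u)$. Put
$$\mathfrak d_{a,b}(z)=\prod_{j=1}^{\min(a,b)}\big(z-q^{2j-2-a-b}\big)\big(z+q^{m-n+2j-a-b}\big).$$

**Theorem 3.** *Let $m\ge0$ and let $n\ge2$ be even.*

*(a) The poles of $\check R_{a,b}(z)$ in $\mathbb C^\times$ are exactly the zeros of $\mathfrak d_{a,b}$. All of them are simple.*

*(b) $S_{a_1}(u_1)\otimes\cdots\otimes S_{a_r}(u_r)$ is irreducible if and only if $\mathfrak d_{a_i,a_j}(u_i/u_j)\ne0$ for all $i\ne j$.*

## 3. The ladder algebra

In Sections 3–5, $q$ and $\xi$ are indeterminates and we work over $\mathbb C(q,\xi)$. Let $\mathbb A$ be $\mathbb C[q^{\pm1},\xi^{\pm1}]$ with all $q^{2j}-1$ ($j\ge1$) and $\xi-q^{2j}$ ($j\ge0$) inverted.

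The identities in Lemma 4 and Theorem 1 are defined over $\mathbb A$, after clearing denominators that involve $z$. Since morphism modules are free, it suffices to prove them over $\mathbb C(q,\xi)$. They then hold in every specialization allowed in Theorem 1, semisimple or not.

We often use the following move. If $Z$ is symmetric at $i+1$, isotopy gives
$$\cap_{i+1}\sigma_iZ=\cap_i\sigma_{i+1}^{-1}Z=q^{-1}\cap_iZ,\qquad \cap_{i+1}e_iZ=\cap_iZ.\tag{4}$$
Therefore
$$\cap_{i+1}\check R_i(w)Z=\frac{h(w)}{h(q^2w)}\cap_iZ.\tag{5}$$
The mirror images of (4) and (5) also hold.

On $M_{a,b}$ let $T=P\sigma_aP$ and $U=Pe_aP$, both taken to be zero if $ab=0$. Define the monic quadratic
$$Q(t)=(t-t'_0)\Big(t-\{q^{k+1}\}+\kappa^2[a][b]\,(q-T+q^{-1}U)\Big)+\xi h_ah_bU .$$
This family of operators is preserved by both flips.

**Lemma 4.** *The operators $E,F$ commute with $X,Y$. On $M_{a,b}$,*
$$\xi FE=Q(t_0),\quad \xi EF=Q(t_{-1}),\quad \xi YX=Q(t'_0),\quad \xi XY=Q(t'_{-1}).\tag{6}$$
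*All four ladder operators commute with $Q(t)$. The coefficients of $Q$ commute with each other, and*
$$\xi^{s+l}Y^lF^sE^sX^l=\Phi_{s,l}:=\prod_{i<s}Q(t_i)\prod_{j<l}Q(t'_j).\tag{7}$$

*Proof.* For $a\ge1$ and $b\ge2$, (2) and (5) give
$$\cap_{a+1}(p_{a+1}\otimes1)P=\frac{h_a}{h_{a+1}}(p_a\otimes1)\cap_aP.$$
This says $XE=EX$. For other $a,b$ both sides vanish. The flips give the other three commutation relations.

Put $\mu_a=1-q^{2a}/\xi$ and $\gamma_a=\kappa/\mu_a$. Then $h_a=\kappa[a]q^{1-a}\mu_{a-1}$ and
$$[a+1]\check R(q^{2a})=q^{-a}+[a]\sigma+[a]\gamma_ae.\tag{8}$$
So (2) gives
$$\xi FE=\kappa^2y[b]\mu_a\mu_{b-1}\big(q^{-a}+[a]T+[a]\gamma_aU\big).$$
This equals $Q(t_0)$, because
$$t_0-t'_0=-y\mu_a\mu_{b-1},\qquad t_0-\{q^{k+1}\}=-\kappa^2[a+1][b],\qquad q\mu_{a-1}-q^{-1}\mu_a=\kappa .$$
The second identity in (6) is the mirror image of the first. The third is immediate.

For the fourth, expand $p_{a+1}$ by (2) and (8), and $p_{b+1}$ by their mirror images. The two-strand tangle $\cap_2\,g_1g'_3\,\cup_2$ is symmetric in $g,g'$, with these values:

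| $(g,g')$ | $(1,1)$ | $(\sigma,1)$ | $(e,1)$ | $(\sigma,\sigma)$ | $(\sigma,e)$ | $(e,e)$ |
|---|---|---|---|---|---|---|
| value | $\omega$ | $\nu^{-1}$ | $1$ | $e-\kappa\sigma+\kappa\nu^{-1}$ | $\sigma$ | $e$ |

Hence $(q/y)\,\xi XY$ is $\kappa^2\mu_a\mu_b$ times
$$q^{-k}\omega+q^{-b}[a](\nu^{-1}+\gamma_a)+q^{-a}[b](\nu^{-1}+\gamma_b)+[a][b]\big(\kappa\nu^{-1}+(\gamma_a+\gamma_b-\kappa)T+(1+\gamma_a\gamma_b)U\big).$$
Put $A=q^{2a}/\xi$ and $B=q^{2b}/\xi$, so that $t'_{-1}-t'_0=\kappa(y/q)(AB-1)$. Then both $(q/y)\xi XY$ and $(q/y)Q(t'_{-1})$ expand to
$$\kappa q^{-k}(AB-1)\big(\kappa+\xi(qAB+q^{-1}-qA-qB)\big)+\kappa^2[a][b]\Big(\kappa(1-AB)T+\big((1-A)(1-B)+\kappa^2\big)U\Big).$$
This proves (6).

The polynomial $EQ(t)-Q(t)E$ has degree at most one. It vanishes at $t_0$ because $E(FE)=(EF)E$. It vanishes at $t'_0$ because $E$ commutes with $YX$. So it is zero. The same argument applies to $X$, and $*$ gives the statement for $F$ and $Y$.

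In particular $Q(t)$ commutes with $Q(t_0)$ and $Q(t'_0)$, so its coefficients commute. Iterating (6) gives (7). ∎

For any monic quadratic $Q$, Lagrange interpolation gives
$$Q(t)\Phi_{s,l}=(t-t_s)(t-t'_l)\Phi_{s,l}+\frac{t-t'_l}{t_s-t'_l}\Phi_{s+1,l}+\frac{t-t_s}{t'_l-t_s}\Phi_{s,l+1}.\tag{9}$$

**Lemma 5.** *Let $a\ge b$. Over $\mathbb C(q,\xi)$, the identity of $M_{a,b}$ is a sum of orthogonal idempotents $\pi_{s,l}$, $s+l\le b$, with*
$$Q(t)\pi_{s,l}=\pi_{s,l}Q(t)=(t-t_s)(t-t'_l)\pi_{s,l}.$$

*Proof.* Take the polynomial ring in the two coefficients of a monic quadratic $Q$, modulo the $\Phi_{s,l}$ with $s+l=b+1$. It acts on $M_{a,b}$ by (7). By (9) it is spanned by the $\Phi_{s,l}$ with $s+l\le b$. It has that many distinct characters, namely $Q\mapsto(t-t_s)(t-t'_l)$ for $s+l\le b$. So it is a product of copies of the ground field, one for each character. ∎

## 4. The generic spectrum

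Splitting one strand off a block in (3) gives
$$\begin{aligned}\check R_{a,b}(z)&=(1\otimes\check R_{a,1}(zq^{1-b}))(\check R_{a,b-1}(qz)\otimes1)P\\&=(1\otimes\check R_{a,b-1}(z/q))(\check R_{a,1}(zq^{b-1})\otimes1)P\\&=(\check R_{a-1,b}(z/q)\otimes1)(1\otimes\check R_{1,b}(zq^{a-1}))P.\end{aligned}\tag{10}$$

**Lemma 6.** *For all $a,b$,*
$$F\check R_{a,b}(z)=\check R_{a+1,b-1}(z)E,$$
$$X\check R_{a,b}(z)=\langle q^{-k}\rangle_z\langle\xi q^{2-k}\rangle_z\,\check R_{a-1,b-1}(z)X.$$
*Moreover, $\check R_{a,b}(z)$ commutes with $Q(t)$.*

*Proof.* For the first relation, we show that both sides equal $h_b$ times
$$(1\otimes p_{a+1})(\check R_{a,b-1}(qz)\otimes1)P.\tag{11}$$
On the left, use the first line of (10); the idempotent $p_{a+1}$ absorbs $\check R_{a,1}$. On the right, use the middle expression in (3). The crossings of the last strand of $u^\downarrow_{a+1}$ are absorbed by $p_b$. The remaining strands are labelled $(uq)_a^\downarrow$, which gives (11).

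For the second relation put $u=zq^{2-k}$, and apply $\cap_b$ to the first line of (10). By (1) and $a-1$ uses of the mirror image of (5),
$$\cap_1\check R_{a,1}(zq^{1-b})=\langle q^{-2}\rangle_u\langle\xi\rangle_u\,\frac{h(q^2u)}{h(zq^{d+2})}\,\cap_a(p_a\otimes1).$$
Next expand $\check R_{a,b-1}(qz)$ by the third line of (10). By $b-1$ uses of (5),
$$\cap_b(\check R_{1,b-1}(zq^a)\otimes1)(1\otimes p_b)=\frac{h(zq^{d+2})}{h(zq^k)}\cap_1(1\otimes p_b).$$
The total scalar is
$$\langle q^{-2}\rangle_u\langle\xi\rangle_u\frac{h(q^2u)}{h(zq^k)}=\langle q^{-k}\rangle_z\langle\xi q^{2-k}\rangle_z .$$

The left–right flip of the first relation is $E\check R=\check RF$. Applying $*$ to the second gives the relation for $Y$, with the same scalar. Thus $\check R\,FE=EF\,\check R$ and $\check R\,YX=YX\,\check R$. By (6), the polynomial $\check RQ(t)-Q(t)\check R$ vanishes at $t_0$ and $t'_0$. It has degree at most one, so it is zero. ∎

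Write $G(z)\sim f(z)$ if the morphism $G(z)$ is the scalar $f(z)$ times a morphism independent of $z$.

**Lemma 7.** *Let $a\ge b$. Let $Z$ be a morphism into $M_{a,b}$, possibly with spectator strands, such that $EZ=XZ=0$. Then $\check R_{a,b}(z)Z\sim r_{0,0}(z)$.*

*Proof.* The case $b=0$ is trivial. Let $b=1$. We have
$$\check R_{a,1}(w)=(1\otimes p_a)\check R_1(u_1)\cdots\check R_a(u_a)(p_a\otimes1),\qquad u_i=wq^{2i-1-a}.$$
Expand this into words $g_1\cdots g_a$ with $g_i\in\{1,\sigma_i,e_i\}$.

If some $g_j=1$, the two halves of the word commute and are absorbed by the two idempotents, with $\sigma\mapsto q$ and $e\mapsto0$. If no letter is $1$ and some letter is $e_j$, the mirror image of (4) moves its cap to $\cap_a$, which kills $Z$. Only the word $\sigma_1\cdots\sigma_a$ remains. Hence
$$\check R_{a,1}(w)Z=(1-\theta(w))(1\otimes p_a)Z+\theta(w)Z_1,$$
where $Z_1$ is independent of $w$ and
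$$\theta(w)=\prod_{i=1}^a\frac{q^2(u_i-1)}{q^2u_i-1}=\frac{wq^{a+1}-q^{2a}}{wq^{a+1}-1}.$$
Since $\check R_{a,1}(q^{a+1})=p_{a+1}$ kills $Z$,
$$\check R_{a,1}(w)Z=\Big(1-\frac{\theta(w)}{\theta(q^{a+1})}\Big)(1\otimes p_a)Z=\text{const}\cdot\langle q^{-a-1}\rangle_w\,(1\otimes p_a)Z .$$

Now let $b\ge2$. By the case just proved, $(\check R_{a,1}(w)\otimes1)Z=\langle q^{-a-1}\rangle_wZ'$. Here $Z'$ is a constant multiple of $(1\otimes p_a\otimes1^{\otimes(b-1)})Z$, and it maps into $V\otimes M_{a,b-1}$.

The relation $XE=EX$ on the last $k-1$ strands shows that $(1\otimes X)Z'=0$. The morphism (11) for $b=2$ factors through $E$, so $(1\otimes E)Z'=0$. By induction and the second line of (10),
$$\check R_{a,b}(z)Z\sim\langle q^{-a-1}\rangle_{zq^{b-1}}\prod_{i=1}^{b-1}\langle q^{2i-1-k}\rangle_{z/q}.$$
This function has the same zeros and poles as $r_{0,0}(z)$. ∎

**Proposition 8.** *For $a\ge b$,*
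$$\check R_{a,b}(z)\pi_{s,l}=\frac{r_{s,l}(z)}{r_{s,l}(q^d)}\,J\pi_{s,l}.$$

*Proof.* **Dependence on $z$.** The morphism $Z=E^sX^l\pi_{s,l}$ maps into $M_{a+s-l,\,b-s-l}$. The polynomial $(t-t_s)(t-t'_l)$ does not occur in Lemma 5 for the targets of $EZ$ and $XZ$. So $EZ=XZ=0$.

Lemmas 6 and 7 now give $F^sX^l\check R_{a,b}(z)\pi_{s,l}\sim r_{s,l}(z)$. By the mirror image of (7) and Lemma 6, $Y^lE^sF^sX^l$ multiplies $\check R_{a,b}(z)\pi_{s,l}$ by a nonzero constant. Therefore
$$\check R_{a,b}(z)\pi_{s,l}\sim r_{s,l}(z).\tag{12}$$

**Normalization.** It remains to prove $\check R_{a,b}(q^d)=J$. We use induction on $b$, the case $b=0$ being trivial.

In the middle expression of (3), split off the last strand of the first block and the first strand of the second block. This gives
$$\check R_{a,b}(q^dw)=\mathcal L(w)\,\big(1^{\otimes a}\otimes\check R_{1,b-1}(wq^{-b})\big)\,\check R_a(w)P,$$
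where
$$\mathcal L(w)=(1^{\otimes b}\otimes p_a)\big(1\otimes\check R_{a-1,b-1}(q^dw)\otimes1\big)\big(\check R_{a-1,1}(wq^a)\otimes1^{\otimes b}\big).$$
By induction and (2), $\mathcal L(1)=J$. Also $\check R_a(1)P=P$.

Write $\check R_{1,b-1}(wq^{-b})=p_b+G(w)$, so that $Gp_b=p_bG=0$. If $b=1$ then $G=0$. Otherwise (12) for $(b-1,1)$ and a flip show that $G$ has at most a simple pole at $w=1$.

Since $J=J(1\otimes p_b)$, we have $J(1\otimes G)=0$ and $(1\otimes G)P=0$. So the term containing $G$ has a factor $O(w-1)$ on each side, and it tends to zero as $w\to1$. The other term tends to $J$. ∎

## 5. Proof of Theorem 1

The next identity is a two-dimensional $q$-Pfaff–Saalschütz sum of the kind studied in [17]. We include a proof and claim no novelty for it.

**Lemma 9.** *Put $\psi(w)=\langle w\rangle_z/\langle w\rangle_{q^d}$. If $Q(t)=(t-t_S)(t-t'_L)$ with integers $S,L\ge0$, then*
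$$\sum_{s,l\ge0}c_{s,l}\Phi_{s,l}=\prod_{i<S}\psi(xq^{2i+1})\prod_{j<L}\psi(yq^{2j+1}).$$
*Only terms with $s\le S$ and $l\le L$ contribute.*

*Proof.* Put $\alpha=q/z$, $\beta=q^{d+1}$ and $\zeta=\alpha\beta/q^2=q^d/z$. The right side is
$$\zeta^{S+L}\,\frac{(q^2x/\alpha,\,q^2x/\beta)_S\,(q^2y/\alpha,\,q^2y/\beta)_L}{(\alpha x,\beta x)_S\,(\alpha y,\beta y)_L}.$$
As a function of $\alpha$ it satisfies
$$Q(\{\alpha\})\,G(q^2\alpha)=(\{\alpha\}-t_0)(\{\alpha\}-t'_0)\,G(\alpha).\tag{13}$$

We treat $\beta$ as a free parameter, reading the factors $(x^2)_s(xy)_l$ in the last denominator of $c_{s,l}$ as $(\beta x)_s(\beta y)_l$, and $(q^d/z)_{s+l}$ as $(\zeta)_{s+l}$. Both sides are rational in $\alpha$ and equal $1$ when $\zeta=1$. So it suffices to show that the sum satisfies (13).

Let $c^+$ denote $c$ with $\alpha$ replaced by $q^2\alpha$, and let it be zero at negative indices. By (9) with $t=\{\alpha\}$, it is enough to prove
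$$(t-t_s)(t-t'_l)c^+_{s,l}+\frac{t-t'_l}{t_{s-1}-t'_l}c^+_{s-1,l}+\frac{t-t_s}{t'_{l-1}-t_s}c^+_{s,l-1}=(t-t_0)(t-t'_0)c_{s,l}.\tag{14}$$
Put $u=xq^{2s}$, $v=yq^{2l}$ and $\eta=(1-\alpha x)(1-\alpha y)/(1-\zeta)$. From the definition,
$$\frac{c^+_{s,l}}{c_{s,l}}=\eta\,\frac{1-\zeta uv/(xy)}{(1-\alpha u)(1-\alpha v)},$$
$$\frac{c^+_{s-1,l}}{c_{s,l}}=\eta\,\frac{(u-q^2v)(1-uv/q^2)(1-u/x)(1-u/y)(1-\beta u/q^2)}{u^2(u-v)(1-\alpha v)}.$$
The ratio $c^+_{s,l-1}/c_{s,l}$ is obtained by exchanging $u$ and $v$.

Divide (14) by $c_{s,l}\,\eta\,(u-\alpha)(v-\alpha)/(\alpha xy)$, and use $\{w\}-\{w'\}=(w'-w)(1-ww')/(ww')$. It becomes
$$\frac{xy}{\alpha uv}-\frac\beta{q^2}-\operatorname{Res}_u\Psi-\operatorname{Res}_v\Psi=\operatorname{Res}_\alpha\Psi,\qquad \Psi(w)=\frac{(x-w)(y-w)(1-\beta w/q^2)}{w(w-u)(w-v)(w-\alpha)}.$$
This holds because $\operatorname{Res}_0\Psi=-xy/(\alpha uv)$ and the four finite residues sum to $-\beta/q^2$. ∎

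The cases $L=0$ and $S=0$ of the lemma read
$$\varphi_w(\{wq^{2j}\})=\prod_{i<j}\psi(wq^{2i+1})\qquad(w\in\{x,y\},\ 0\le j\le b).\tag{15}$$

From the definition of $r_{s,l}$,
$$r_{s,l}(z)=r_{0,0}(z)\prod_{i<s}\langle xq^{2i+1}\rangle_z\prod_{j<l}\langle yq^{2j+1}\rangle_z .$$
Since $r_{b,0}=1$, it follows that
$$\frac{r_{0,0}(z)}{r_{0,0}(q^d)}=\prod_{i<b}\psi(xq^{2i+1})^{-1}=\rho(z).$$
By (7) and Lemma 9, $K(z)$ therefore acts on $\pi_{s,l}$ by $r_{s,l}(z)/r_{s,l}(q^d)$. Proposition 8 gives $\check R_{a,b}=JK$. Applying $*$, which fixes $Q$, gives $\check R_{b,a}=KJ^*$. Specializing as explained at the start of Section 3 proves Theorem 1. ∎

## 6. Proof of Theorem 2

From now on $V=\mathbb C^{m|n}$, $n\ge2$ and $\xi=-q^N$. Let $v_\pm$ be the basis vectors of weight $\pm\delta_1$. Define the *degree* of a weight vector to be the coefficient of $\delta_1$ in its weight.

The rank of $p_a$ equals its trace, which is an integer-valued rational function of $q^{1/2}$ and hence constant. By (2), (8) and (V3), $p_a$ tends to the graded antisymmetrizer as $q^{1/2}\to1$. Thus $\dim S_a=D_a$.

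**Lemma 10.** *$Y$ is injective and $X$ is surjective.*

*Proof.* We first show that $f\mapsto p_{a+1}(f\otimes v_+)$ is injective on $S_a$. By (2), it suffices to show that the endomorphism
$$\Theta f=(v_+^*\otimes1)\,\check R_1(q^2)\cdots\check R_a(q^{2a})(f\otimes v_+)$$
of $V^{\otimes a}$ is invertible.

The strand that travels from right to left starts in degree $1$ and always has degree at most $1$. So for each $i$, $\Theta$ weakly increases the total degree of the tensor factors $i,\dots,a$. Equality for all $i$ forces the travelling vector to be $v_+$ throughout. In that case the basis tensor is unchanged, by (V1).

Thus $\Theta$ is triangular. Its diagonal entries are products of coefficients of $v_+\otimes v$ in $\check R(q^{2i})(v\otimes v_+)$. Such a coefficient is:

- $1$, if $v=v_+$;
- nonzero by (V2), if $v$ has degree $0$;
- $h_i/h_{i+1}\ne0$, if $v=v_-$, by (5) applied to $v_-\otimes v_+\otimes v_+$.

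So $\Theta$ is invertible. The mirror argument shows that $f\mapsto p_{b+1}(v_-\otimes f)$ is injective on $S_b$.

Grade $M_{a,b}$ by the degree of its first factor. The top-degree part of $Y$ is a nonzero multiple of the tensor product of these two injections. Hence $Y$ is injective. Nested caps pair $M_{b,a}$ perfectly with $M_{a,b}$, and the transpose of $Y$ is a nonzero multiple of $X$. Hence $X$ is surjective. ∎

**The operators $C$ and $C'$.** Let $\Sigma=\{q^j+q^{-j}:j\in\mathbb Z\}$. Since $q$ is not a root of unity, $\Sigma$ and $-\Sigma$ are disjoint. We have $t_i\in\Sigma$ and $t'_j\in-\Sigma$.

On any finite direct sum of spaces $M_{a,b}$, the coefficients of $Q$ generate a finite-dimensional commutative algebra. On $M_{a,b}$ we have $\Phi_{b+1,0}=\Phi_{0,b+1}=0$. So modulo each maximal ideal, $Q$ has one root in $\Sigma$ and one in $-\Sigma$. By Hensel's lemma there is a unique factorization in this algebra,
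$$Q(t)=(t-C)(t-C'),\qquad \operatorname{spec}C\subset\Sigma,\quad\operatorname{spec}C'\subset-\Sigma .$$
By uniqueness, $C$ and $C'$ do not depend on the direct sum chosen. By Lemma 4 they commute with $E,F,X,Y$.

Put $\Pi_s=\prod_{i<s}(t_i-C)$ and $\Pi'_l=\prod_{j<l}(t'_j-C')$. Then $\Phi_{s,l}$ is an invertible operator times $\Pi_s\Pi'_l$. By (7) and Lemma 10,
$$\Pi_s\Pi'_l=0\quad(s+l>b),\qquad \ker\Pi'_l=\ker X^l.\tag{16}$$
The numbers $t_0,\dots,t_b$ are distinct, so $C$ is diagonalizable.

By (6), $\xi^dE^dF^d=\prod_{i=1}^dQ(t_{-i})$. None of these $t_{-i}$ is among $t_0,\dots,t_b$, so the product is invertible. Since $\dim M_{a,b}=\dim M_{b,a}$, both $J$ and $J^*$ are invertible.

**The factorization.** Temporarily regard $q,\xi,C,C'$ as indeterminates, with $Q(t)=(t-C)(t-C')$. Expand the polynomial
$$\sum_{s+l\le b}c_{s,l}\Phi_{s,l}-\varphi_x(C)\varphi_y(C')$$
in the basis $\Pi_s\Pi'_l$. This introduces no new denominators.

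By Lemma 9 and (15), the polynomial vanishes at $(t_S,t'_L)$ whenever $S+L\le b$. At that point, $\Pi_s\Pi'_l$ vanishes unless $s\le S$ and $l\le L$, and it is nonzero for $(s,l)=(S,L)$. So all coefficients with $s+l\le b$ vanish. After specialization the other terms act as zero, by (16). This proves the formula in (a).

**Multiplicities.** By (6), $E:M_{a,b}\to M_{a+1,b-1}$ is an isomorphism on the $t_s$-eigenspaces of $C$ for $s\ge1$. The eigenvalue $t_0$ does not occur in the target. So the $t_0$-eigenspace has dimension $\Delta(a,b)$. By induction, the $t_s$-eigenspace $M^{(s)}_{a,b}$ has dimension $\Delta(a+s,b-s)$.

The map $X^{b-s}$ sends $M^{(s)}_{a,b}$ onto a space of dimension $D_{d+2s}>0$. Hence every $t_s$ with $0\le s\le b$ occurs, which gives the minimal polynomial of $C$.

Filter $M_{a,b}^{(s)}$ by the kernels of the powers of $X$. Since $X$ is surjective, the quotient $\ker X^{l+1}/\ker X^l$ has dimension $W_{s,l}$. By (16), $C'$ acts on this quotient by $t'_l$.

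On the whole of $M_{a,b}$, the kernels $\ker X^l$ for $0\le l\le b+1$ increase strictly, because $X$ is surjective and kills every tensor power of $v_+$. By (16),
$$\Pi'_0,\dots,\Pi'_b\ \text{ are linearly independent.}\tag{17}$$
This gives the minimal polynomial of $C'$ and completes (a).

For $l<l'$, we have $t'_l=t'_{l'}$ exactly when $l+l'=k-N-1$. In particular no value occurs three times. This gives the decomposition and the dimensions in (b), and shows $\mathcal N^2=0$.

On a linked block, $\mathcal N$ has the same kernel as $\Pi'_{l+1}$. That kernel has dimension $W_{s,l}$, so $\mathcal N$ has rank $W_{s,l'}$. The eigenvalues of $K(z)$ follow from (15).

**The nilpotent coefficient.** On a linked block,
$$\varphi_y(C')=\varphi_y(t'_l)+(\partial_t\varphi_y)(t'_l)\,\mathcal N.$$
Identity (15) is rational in $y$, so we may put $y=-\exp(\varepsilon)\,q^{-l-l'}$ and let $\varepsilon\to0$. Then
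$$t'_{l'}-t'_l=-2\varepsilon(q^g-q^{-g})+O(\varepsilon^2),$$
$$\frac{\varphi_y(t'_{l'})}{\varphi_y(t'_l)}=\prod_{j=1}^g\psi\big(-\exp(\varepsilon)q^{2j-g-1}\big)=1+\varepsilon\big(H_g(z)-H_g(q^d)\big)+O(\varepsilon^2).$$
Here we used
$$w\,\partial_w\log\langle w\rangle_z\Big|_{w=-q^i}=\frac12\Big(\frac{z-q^i}{z+q^i}+\frac{z-q^{-i}}{z+q^{-i}}\Big).$$
The limit of the difference quotient gives the formula in (b).

Finally, $H_g$ is not constant. So for generic $z$, $K(z)$ is diagonalizable exactly when $C'$ is. By (a), this fails exactly when $k-N-1=l+l'$ for some $0\le l<l'\le b$. That condition is $1\le k-N-1\le2b-1$, which is (c). ∎

## 7. Proof of Theorem 3

**(a)** Since $J$ and $J^*$ are invertible, it suffices to find the poles of $K(z)$ for $a\ge b$.

The factor $\rho\,\varphi_x(C)$ is diagonalizable, with eigenvalues $r_{s,0}(z)/r_{s,0}(q^d)$ for $0\le s\le b$, and all of them occur. So its poles are simple and lie exactly at $q^{2j-2-k}$, $1\le j\le b$. It is regular and invertible at every point of $-q^{\mathbb Z}$.

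In $\varphi_y(C')$, the coefficient of $\Pi'_l$ is a nonzero constant times $(q^d/z)_l/(qy/z)_l$. By (17), the poles of this factor are simple and lie exactly at $-q^{N+2j-k}$, $1\le j\le b$. By (15), it is regular and invertible at every point of $q^{\mathbb Z}$.

Thus each factor is invertible at the poles of the other. This proves (a).

**(b)** By the Yang–Baxter equation, $\check R_{a,b}(u/v)$ is a homomorphism $S_a(u)\otimes S_b(v)\to S_b(v)\otimes S_a(u)$ wherever it is regular. At a pole, its residue is such a homomorphism.

*Necessity.* Suppose $\mathfrak d_{a_i,a_j}(u_i/u_j)=0$, and choose such a pair with $|i-j|$ minimal. By (a) and unitarity, factor $i$ can be moved next to factor $j$ by isomorphisms.

The residue of $\check R_{a_i,a_j}$ at $u_i/u_j$ is a nonzero homomorphism. It kills the tensor power of $v_+$, because $\check R_{a_i,a_j}(z)$ fixes that vector. Its kernel and image show that the tensor product of these two factors is reducible in either order. So the whole product is reducible.

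*Sufficiency.* We adapt the argument of Kang, Kashiwara, Kim and Oh [18], using induction on $r$. Let $a=a_1$ and $M=S_a(u_1)$. Let $M'$ be the product of the other factors, which is trivial if $r=1$. By induction $M'$ is irreducible.

By (a) and unitarity, the product of R-matrices $\mathbf r:M\otimes M'\to M'\otimes M$ is defined and invertible.

Let $\mathcal W\ne0$ be a submodule of $M\otimes M'$. The R-matrix
$$S_a(z)\otimes(M\otimes M')\to(M\otimes M')\otimes S_a(z)$$
is a restriction of a product of operators $L_{M\otimes M'}$. So it maps $S_a\otimes\mathcal W$ into $\mathcal W\otimes S_a$. Theorem 1 gives $\check R_{a,a}(1)=1$, so at $z=u_1$ this R-matrix equals $1\otimes\mathbf r$. Therefore
$$M\otimes\mathbf r(\mathcal W)\subset\mathcal W\otimes M.$$

Let $M''=\{f\in M':M\otimes f\subset\mathcal W\}$. Applying linear forms to the last tensor factor shows $\mathbf r(\mathcal W)\subset M''\otimes M$. So $M''\neq0$.

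Since $L_M(z)$ is invertible for generic $z$,
$$M\otimes L_{M'}(z)(V\otimes M'')=L_{M\otimes M'}(z)(V\otimes M\otimes M'')\subset\mathcal W\otimes V.$$
Hence $M''$ is a submodule of $M'$. It follows that $M''=M'$ and $\mathcal W=M\otimes M'$. ∎
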